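# Almost fully connected rings of identical neural oscillators can reproduce any smooth dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that identical Wilson–Cowan oscillators, coupled densely and uniformly, settle into several patterns of broken symmetry. We prove that the repertoire of such networks is unlimited. For the node parameters used in those simulations, every smooth flow on a closed manifold occurs on an attracting invariant manifold, up to an arbitrarily small $C^1$ error and a change of time unit. The network is undirected and rotation invariant, its weights are equal, and the number of links missing at each node does not grow with its size. Hyperbolic chaos and any number of frequency or amplitude clusters follow. The statement is false if no links are missing.

---

Populations of coupled oscillators are a standard description of rhythmic activity in nature [1]. In models of the whole brain each oscillator stands for a region [2], often represented by the excitatory and inhibitory populations of Wilson and Cowan (WC) [3]. A basic question is how much of the resulting activity is due to differences among the regions and their connections.

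Singh, Menon and Sinha [4] approached this question by removing all such differences. In simulations of identical, globally coupled WC oscillators they found phase clusters, clusters of different amplitudes, and two clusters of different frequencies. When they deleted a few links per node, preserving rotational symmetry, the amplitude clusters multiplied and the region of oscillator death (OD) shrank sharply.

Analytical work on related WC networks has used master stability functions [5] to locate the loss of synchrony [6]. Stronger conclusions are known when the equations can be tuned. Any cluster state of phase oscillators can be stabilized by designing the coupling function [7], and diffusively coupled cells can be made chaotic by choosing the coupling matrix [8]. Neural networks with adjustable asymmetric weights and thresholds approximate any flow for a finite time [9], and realize any structurally stable dynamics on an attracting manifold [10]. The setting of Ref. [4] offers none of this freedom.

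In this paper we show that dense homogeneous networks are nevertheless dynamically universal. The node equations and the form of the coupling are exactly those of Ref. [4]. Links are reciprocal and of equal strength, all nodes are equivalent under rotation, and the connectivity tends to one. To our knowledge, universality has not been established before under these constraints. Complete proofs are given in the Supplementary Material.

With time in units of the common time constant, the model is

$$
\begin{aligned}
\dot u_i&=-u_i+(\kappa_u-u_i)\,\mathcal S_u(16u_i-12v_i+1.25+h_i),\\
\dot v_i&=-v_i+(\kappa_v-v_i)\,\mathcal S_v(15u_i-3v_i+h_i),\\
h_i&=g\sum\nolimits'_j(u_j-v_j).
\end{aligned}\tag{1}
$$

The sum runs over the $k$ neighbors of $i$, and $g=w/k$, where $w$ is the coupling strength. Here $\mathcal S_\mu=\sigma_\mu+\kappa_\mu-1$ and $\kappa_\mu=1-\sigma_\mu(0)$, with

$$
\sigma_u(z)=[1+e^{-1.3(z-4)}]^{-1},\qquad \sigma_v(z)=[1+e^{-2(z-3.7)}]^{-1}.
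$$

A *ring network* has nodes $\mathbb Z_N$. Distinct nodes are linked unless their difference lies in a given symmetric set of $m$ nonzero *deleted separations*. Thus $k=N-1-m$, and $m=0$ is global coupling.

We begin with the globally coupled system, whose repertoire is limited.

**Proposition 1.** *For $m=0$, the number of distinct node states in a steady state of Eq. (1) is bounded by a constant independent of $N$ and $w$.*

The simplest effect of deleting links concerns OD.

**Proposition 2.** *There is a constant $g_c\in(3.2,6)$ with the following property. Fix $m\ge0$ and $g>0$. Large ring networks have a homogeneous steady state that converges, as $N\to\infty$, to a limit with $u=v\approx0.16$. For large $N$ this state is linearly stable if $(m+1)g<g_c$ and unstable if $(m+1)g>g_c$.*

Its stability boundary is therefore $w\simeq g_cN/(m+1)$. Deleting a single link per node halves the slope, which explains the sensitivity reported in Ref. [4].

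We now turn to the main result. Call a compact invariant manifold $\mathcal M$ of a flow $\varphi^t$ *attracting* if there are constants $C$ and $\nu>3\rho>0$ such that

- $\|D\varphi^t|_{T\mathcal M}\|\le Ce^{\rho|t|}$ for all $t$, and
- the map induced by $D\varphi^t$ on the normal (quotient) bundle has norm at most $Ce^{-\nu t}$ for $t\ge0$.

Every trajectory starting near such a manifold converges exponentially to a trajectory on it.

**Theorem.** *There is an open interval $\mathcal I$, depending only on the node, with the following property. Let $F$ be a smooth vector field on a compact connected manifold $M$ without boundary. Let $\psi_1,\dots,\psi_r:M\to\mathcal I$ be continuous, and let $\varepsilon>0$.*

*Then there exist an integer $L$, a symmetric set $D\subset\mathbb Z_L\setminus\{0\}$ and numbers $g,\lambda>0$ such that, for every sufficiently large $n$, Eq. (1) on the ring network with $N=nL$ and deleted separations $nD$ has an attracting manifold $\mathcal M$ with these properties.*

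*(i) A diffeomorphism $\Pi:\mathcal M\to M$ carries the vector field of the network to $\lambda F'$, where $\|F'-F\|_{C^1}<\varepsilon$.*

*(ii) There are $r$ disjoint nonempty groups of nodes such that $|v_i-\psi_j\circ\Pi|<\varepsilon$ on $\mathcal M$ for every node $i$ of group $j$.*

*Moreover, for each integer $n_c\ge1$ and all $n$ large enough in terms of $n_c$, the same networks have an attracting manifold diffeomorphic to $M^{n_c}$. As $n\to\infty$, its vector field tends in $C^1$ to $n_c$ uncoupled copies of one field satisfying (i).*

Since $m=|D|$ is independent of $n$, the connectivity is $1-O(1/N)$. Four consequences follow.

1. Take a constant field $(\omega_1,\dots,\omega_r)$ on a torus, with $\psi_j=v_0+A_j\cos\theta_j$. This gives any number of clusters with prescribed frequency ratios and prescribed amplitudes within $\mathcal I$, to any accuracy.

2. Take $M$ to be a point. This gives stable steady states with arbitrarily many levels. By Proposition 1, the theorem fails for global coupling.

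3. Hyperbolic attractors persist, up to orbit equivalence, under small $C^1$ perturbations [11]. Every such attractor therefore occurs in a ring network, with an open basin. This includes every hyperbolic attractor of WC nodes on any weighted, directed connectome, since that vector field can be extended from a large ball to a sphere.

4. Let $F$ be an Anosov field. The unstable cone field of $n_c$ copies persists under perturbation. Hence a single choice of $L$, $D$ and $g$ gives attracting manifolds on which the number of positive Lyapunov exponents tends to infinity with $N$.

The mechanism rests on an identity. Let $d=\kappa_v-\kappa_u$ and $x_i=u_i-v_i+d$, so that a fully suppressed node has $x_i=0$. Let $B[i]$ consist of $i$ and the nodes *not* linked to it. Then

$$
h_i=H-g\sum_{j\in B[i]}x_j,\qquad H=g\sum_{j=1}^N x_j-gkd. \tag{2}
$$

The missing links thus form an inhibitory network driven by a common field $H$. In the states we construct, most nodes form a reservoir that holds $H$ nearly constant through a balance of excitation and inhibition [12].

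Reciprocal networks of scalar monotone units have a Lyapunov function [13]. A WC node, however, has operating points at which a pair of nodes integrates its input with either sign. The slow dynamics is then a gradient flow for an *indefinite* metric, as in the circuit theory of Brayton and Moser [14], and we show that such flows are universal. Our use of an isometric embedding for this purpose parallels Tao's treatment of potential wells [15]. Weights are then replaced by quasirandom links between clusters, a device also used for Kuramoto equilibria [16]. Finally, the resulting graph is placed in a ring by means of a Sidon-type set, following an idea of Babai and Sós [17], and arranged so that the dynamics silences the unwanted nodes. The role that each node plays is set by the initial condition.

The theorem has clear limits. The deleted separations depend on the target and need not be the longest ones, which were those removed in Ref. [4]. The number $m$ can be very large and the rate $\lambda$ very small. The coupling $w=gk$ grows with $N$, as it does along the OD boundary. We prove that the basins are open, but do not estimate their size. Nor do we verify the individual patterns simulated in Ref. [4] at their particular values of $w$ and $N$.

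In summary, identical nodes, equal weights, reciprocity, rotational symmetry and nearly complete connectivity together exclude no structurally stable behavior in this model. The type of a hyperbolic attractor is therefore not, by itself, proof of heterogeneity in the network that produces it. A vanishing fraction of absent links is enough to encode any such attractor.

## SUPPLEMENTARY MATERIAL

**Tools.** A system *realizes the target* if it has an attracting manifold satisfying (i), with $\Pi$ the restriction of a smooth map defined nearby. At each step below, the new $\Pi$ is the old one composed with an affine map. Parameters are fixed in the order in which they are chosen. We use three facts.

**(A)** An attracting manifold of a smooth field is $C^2$. It persists under $C^1$-small perturbations of the field, with a $C^1$-small displacement and arbitrarily small changes of $\rho$ and $\nu$ [18]. This also holds for compact connected manifolds in a Hilbert space [19]. If $\mathcal X$ is the field, then $\lambda F'=(D\Pi\,\mathcal X)\circ(\Pi|_{\mathcal M})^{-1}$. Realization, and likewise (ii), is therefore an open condition.

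**(B)** Consider a smooth system $\dot z=f_1(z,y,\eta)$, $\eta\dot y=f_2(z,y,\eta)$. Suppose that $f_2(z,y_0(z),0)=0$ on a compact domain and that $\partial_yf_2$ is Hurwitz there. For small $\eta>0$ there is a locally invariant graph near $y_0$, with normal contraction of order $1/\eta$, whose field tends in $C^1$ to the reduced field $f_1(z,y_0(z),0)$ [20]. By (A), an attracting manifold of the reduced field in the interior of the domain gives one of the full system.

**(C)** Suppose that $\mathcal M$ is attracting within an invariant affine subspace, and that along $\mathcal M$ the linearized flow transverse to the subspace decays at a rate above $3\rho$. Then $\mathcal M$ is attracting in the whole space, because the normal linearized flow is block triangular.

**The single node.** Put $U=u+1-\kappa_u$ and $V=v+1-\kappa_v$, so that the output is $x=U-V$. A node with input $h$ obeys

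$$
\begin{aligned}
\dot U&=-\kappa_uU+(1-U)\,\sigma_u(16U-12V+I_u+h),\\
\dot V&=-\kappa_vV+(1-V)\,\sigma_v(15U-3V+I_v+h).
\end{aligned}\tag{S1}
$$

To the digits shown, $\kappa_u=0.994514$, $\kappa_v=0.999389$, $d=0.004875$, $I_u=1.16955$ and $I_v=-0.08046$. Define

$$
Z_u=4+\frac1{1.3}\ln\frac{\kappa_uU}{1-(1+\kappa_u)U},\qquad
Z_v=3.7+\frac12\ln\frac{\kappa_vV}{1-(1+\kappa_v)V}.
$$

The steady states are the solutions of

$$
\mathcal E:=Z_u-Z_v-U+9V-I_u+I_v=0,\qquad h=Z_v-15U+3V-I_v. \tag{S2}
$$

At a steady state let $\gamma_u=\kappa_u/(1-U)$, $\gamma_v=\kappa_v/(1-V)$, and

$$
\alpha=1.3\,\gamma_uU[1-(1+\kappa_u)U],\qquad \beta=2\gamma_vV[1-(1+\kappa_v)V].
$$

The derivative of (S1) with respect to $h$ is $(\alpha,\beta)^T$, and the Jacobian is

$$
\begin{pmatrix}16\alpha-\gamma_u&-12\alpha\\ 15\beta&-3\beta-\gamma_v\end{pmatrix}.
$$

The transfer function from $h$ to $x$ is $-(as+b)/\Delta(s)$, where $\Delta(s)=s^2+ps+q$ and

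$$
\begin{aligned}
p&=\gamma_u+\gamma_v-16\alpha+3\beta, & q&=(\gamma_u-16\alpha)(\gamma_v+3\beta)+180\alpha\beta,\\
a&=\beta-\alpha, & b&=\beta\gamma_u-\alpha\gamma_v+8\alpha\beta.
\end{aligned}
$$

If $p,q>0$, the state lies on a stable branch $x=\phi(h)$ with $\phi'=-b/q$.

Substitution in (S2) gives the following values, each accurate to $0.001$.

| $U$ | $V$ | $Z_u$ | $Z_v$ | $\mathcal E$ |
|---|---|---|---|---|
| $V+2d$ | 0.158 | 2.936 | 2.967 | −0.027 |
| $V+2d$ | 0.162 | 2.963 | 2.985 | +0.014 |
| $V+d$ | 0.162 | 2.930 | 2.985 | −0.014 |
| $V+d$ | 0.166 | 2.957 | 3.003 | +0.027 |
| 0.045 | 0.45 | 1.683 | 4.450 | −0.013 |
| 0.046 | 0.45 | 1.701 | 4.450 | +0.005 |

The sign changes give three steady states: $P$ with $x=2d$, $O$ with $x=d$, and $Q$ with $x_Q\in[-0.405,-0.404]$. Both $P$ and $O$ lie in $[0.165,0.172]\times[0.158,0.166]$. The quantities $\alpha,\beta,\gamma_u,\gamma_v$ are monotone on the relevant intervals, and their endpoint values give these bounds.

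| | at $P$ and $O$ | at $Q$ |
|---|---|---|
| $\alpha$ | [0.171, 0.177] | [0.055, 0.057] |
| $\beta$ | [0.256, 0.266] | [0.163, 0.165] |
| $\gamma_u$ | [1.191, 1.202] | [1.041, 1.043] |
| $\gamma_v$ | [1.186, 1.199] | [1.817, 1.818] |
| $p$ | [0.31, 0.47] | [2.43, 2.48] |
| $q$ | [4.5, 5.5] | [1.91, 2.08] |
| $a$ | [0.079, 0.095] | [0.106, 0.110] |
| $b$ | [0.44, 0.50] | [0.137, 0.148] |
| $h$ | [0.93, 1.11] | [5.19, 5.21] |

In particular, at $Q$,

$$
0<\omega_Q:=\frac{h_Q-h_P}{|x_Q|}<11<\frac qb<16<\frac pa. \tag{S3}
$$

As $h\to\pm\infty$, (S1) converges in $C^1$ on bounded sets to a stable affine system. There are thus stable branches for large $|h|$, on which $\alpha\asymp e^{-1.3|h|}$ and $\beta\asymp e^{-2|h|}$. Far enough out on either branch $a,b<0$, and

$$
q/|b|\sim\gamma_u/\alpha,\qquad p/|a|\sim(\gamma_u+\gamma_v)/\alpha,
$$

so that $q/|b|<p/|a|$. On these tails $\phi$ is bounded and strictly increasing. We can therefore fix a point $X_-$ on the lower tail with $\phi''>0$, and a point $X_+$ on the upper tail with $\phi''<0$.

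Suppose that two nodes rest at the same steady state, where $ab>0$, and that each receives $-\omega$ times the output of the other, plus a constant. The symmetric and antisymmetric modes of this pair have the characteristic polynomials

$$
\Delta(s)\pm\omega(|a|s+|b|). \tag{S4}
$$

By (S3), a pair with constant input $h_P$ and weight $\omega_Q$ has a stable steady state at $(Q,Q)$. We call it a *source pair*.

Each of $P,Q,X_-,X_+$ has an open neighborhood in (state, input) space on which the Jacobian at fixed input contracts some fixed Euclidean norm at rate at least $2\nu_0>0$. We also take $2\nu_0$ smaller than $\kappa_u$, than $b/a$ at $P$, and than the decay rate of a source pair. Fix $\delta_0>0$ such that the four steady branches remain in these neighborhoods when the input changes by at most $\delta_0$.

At $Q$ we have $dV/dh=\beta(\gamma_u-\alpha)/q>0$. After decreasing $\delta_0$, the activity $v=v_Q(h)$ on this branch is increasing for $|h-h_Q|<\delta_0$. Its range is the interval $\mathcal I$.

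**Proof of Proposition 1.** We have $Z_u'\ge4(1+\kappa_u)/1.3>1$, so $Z_u-U$ is an analytic diffeomorphism onto $\mathbb R$. By (S2), the steady states of a node form one analytic curve parametrized by $V$, and $|h|\to\infty$ at both ends. For $m=0$, Eq. (2) requires $h+gx=H$ at every node. By analyticity this equation has finitely many solutions on the curve, for each $(g,H)$.

These solution sets form a family definable in the real exponential field. That structure is o-minimal, and in an o-minimal structure a definable family of finite sets has uniformly bounded size [21]. ∎

**Proof of Proposition 2.** On the branch through $O$, a homogeneous steady state solves $\phi(h)-d=h/w$. Since $\phi'\ne0$, there is a solution tending to $O$ as $w=gk\to\infty$. As in Ref. [5], an adjacency eigenvalue $\Lambda$ contributes the polynomial

$$
s^2+(p+g\Lambda a)s+q+g\Lambda b.
$$

Near $O$ we have $p/a<q/b$, so this polynomial is stable if $-g\Lambda<p/a$ and unstable if $-g\Lambda>p/a$. Let $g_c$ be the value of $p/a$ at $O$. The table gives $3.2<g_c<6$.

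The adjacency eigenvalues are $k$ and $-1-\sum_t\cos(2\pi jt/N)$ for $j\not\equiv0$, where $t$ runs over the deleted separations. All are at least $-1-m$. By the pigeonhole principle on the $m$-torus, some $j\not\equiv0$ makes every cosine $1-o(1)$. The least eigenvalue thus tends to $-1-m$. ∎

**Proof of the Theorem.** There are six steps.

**Step 1: an indefinite gradient system.** *The target is realized by a system $G(z)\dot z=\nabla W(z)$, with $G$ and $W$ smooth and $G$ symmetric and invertible.*

Embed $M$ in a Euclidean space and let $\Pi$ be the nearest-point projection. Extend the field to $F(\Pi z)-\Lambda(z-\Pi z)$. For large $\Lambda$ this makes $M$ attracting.

By Sard's theorem, subtracting a suitable small constant leaves only finitely many zeros near $M$, all nondegenerate. Cutting off the Taylor remainder near each zero $z_0$ is a $C^1$-small change that creates no new zeros. By (A), we may thus assume that the extended field, still called $F$, equals $A(z-z_0)$ on a small ball about each zero.

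Every real square matrix $A$ admits an invertible symmetric $S$ with $SA$ symmetric [22]. Choose a smooth symmetric matrix $S(z)$ and a smooth function $W_0$ that equal this $S$ and $\frac12(z-z_0)^TSA(z-z_0)$ on each ball. Let $\vartheta(z)\in[0,1]$ be smooth, supported in the balls, and equal to $1$ near the zeros.

Add a variable $y$ of the same dimension as $z$. The field $\hat F=(F,-\Lambda y)$ realizes the target by (C). Put

$$
G_0=\begin{pmatrix}S&(1-\vartheta)I\\(1-\vartheta)I&-\vartheta S\end{pmatrix},\qquad
W=W_0+(1-\vartheta)\,y\cdot F+\tfrac12\Lambda\vartheta\,y^TSy.
$$

The residual $e=\nabla W-G_0\hat F$ has zero $y$-component. It vanishes near the zeros of $\hat F$, and also where $y=0$ and $z$ lies in a ball. Powell's symmetric update [23],

$$
G=G_0+\frac{e\hat F^T+\hat Fe^T}{|\hat F|^2}-\frac{(e\cdot\hat F)\,\hat F\hat F^T}{|\hat F|^4},
$$

is therefore smooth, and it satisfies $G\hat F=\nabla W$.

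It remains to check invertibility at $y=0$. Over the balls $G=G_0$, whose determinant is $\det[-\vartheta S^2-(1-\vartheta)^2I]\ne0$. Elsewhere the update changes only the upper left block, so $G=\left(\begin{smallmatrix}*&I\\I&0\end{smallmatrix}\right)$. Hence $G$ is invertible near the attracting manifold. We rename $(z,y)$ as $z$, and do likewise after each later extension.

**Step 2: a constant metric and a cubic potential.** *We may take $G$ constant and diagonal, and $W$ a polynomial of degree at most three. We may also require $r$ of the coordinates, $o_1,\dots,o_r$, to satisfy on the attracting manifold*

$$
|o_j|<\delta_0,\qquad |v_Q(h_Q-o_j)-\psi_j\circ\Pi|<\varepsilon. \tag{S5}
$$

Indefinite metrics embed isometrically in flat spaces [24]. Here this follows from the identity

$$
2G_{ij}\,dz_i\,dz_j=dz_i\,d(G_{ij}z_j)+dz_j\,d(G_{ij}z_i)-dG_{ij}\,d(z_iz_j).
$$

It supplies a map $E(z)=(z,\Psi(z))$ and a constant symmetric matrix $\mathsf G$ with $DE^T\mathsf G\,DE=G$. By (A), we may add a small multiple of $I$ to $\mathsf G$ to make it invertible, changing $G$ accordingly.

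Let $C(z,\zeta)=\zeta-\Psi(z)$, so that $\ker DC=\operatorname{range}DE$. The symmetric matrix $T(z)=DC\,\mathsf G^{-1}DC^T$ is invertible. Indeed, $T\xi=0$ implies $\mathsf G^{-1}DC^T\xi=DE\,\xi'$ for some $\xi'$. Multiplying by $DE^T\mathsf G$ gives $G\xi'=0$, so $\xi'=0$ and $\xi=0$.

Consider the gradient system with metric $\mathsf G$ and potential

$$
W(z)-\frac1{2\eta}\,C^TT^{-1}C.
$$

In the variables $z$ and $c=C/\eta$, the velocity of $(z,\zeta)$ is $\mathsf G^{-1}[(\nabla W,0)-DC^TT^{-1}c]+O(\eta)$, and

$$
\eta\dot c=DC\,\mathsf G^{-1}(\nabla W,0)-c+O(\eta).
$$

Thus (B) applies. The reduced velocity lies in $\ker DC$ and so equals $DE\,\dot z$. Multiplying it by $DE^T\mathsf G$ recovers $G\dot z=\nabla W$. The metric may therefore be taken constant.

Next choose smooth functions $\tilde o_j(z)$ satisfying (S5). Add coordinates $o_j$ with metric $\eta I$, and subtract $\frac12\sum_j(o_j-\tilde o_j)^2$ from the potential. Then $\eta\dot o_j=\tilde o_j-o_j$ and the reduced system is unchanged, so (B) applies with a new small $\eta$.

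By (A) and approximation in $C^2$, we may take $W$ polynomial. Write a term of degree at least four as $z_iz_jf(z)$. Replace it by $\zeta f(z)+\xi(z_iz_j-\zeta)$, where the new variables $(\zeta,\xi)$ have metric $\eta\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then

$$
\eta\dot\zeta=z_iz_j-\zeta,\qquad \eta\dot\xi=f(z)-\xi.
$$

The reduced system is again unchanged, and the degree of the term has dropped by one. Finitely many uses of (B) make $W$ cubic. A linear change of the coordinates other than the $o_j$ now diagonalizes the metric.

**Step 3: a weighted inhibitory network.** Call a realization by WC nodes *tame* if $3\rho<\nu_0$ and, on $\mathcal M$, every node stays with its input in one of the four neighborhoods fixed above.

*The target has a tame realization, including (ii), by nodes with inputs*

$$
h_i=h_P-\sum_jK_{ij}x_j. \tag{S6}
$$

*Here $K\ge0$ is supported on a bipartite graph, and $\mu_iK_{ij}=\mu_jK_{ji}$ for some masses $\mu_i>0$.*

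On a compact neighborhood of the manifold of Step 2, consider the functions

$$
\text{const}+\ell_0\cdot z+\sum_sc_s\,\Phi_s(\bar h_s-\ell_s\cdot z). \tag{S7}
$$

Each $\Phi_s$ is an antiderivative of the branch $\phi_s$ through $Q$, $X_-$ or $X_+$, and $\bar h_s$ is the input at that point. The vector $\ell_0$ is arbitrary. For $s\ge1$ we require $c_s>0$, $\ell_s\ge0$ entrywise, and $|\ell_s\cdot z|<\delta_0$ on the neighborhood.

The $C^2$ closure of these functions is a convex cone containing all affine functions. Remove the affine Taylor terms from $t^{-2}\Phi(\bar h-t\ell\cdot z)$ and let $t\downarrow0$. This shows that the cone contains $\phi'(\bar h)(\ell\cdot z)^2$. The coefficient is negative at $Q$ and positive at $X_-$, and the squares with $\ell\ge0$ span all quadratic forms. The cone thus contains all quadratics.

The same argument at third order uses the opposite signs of $\phi''$ at $X_\pm$ and gives all cubics. By (A), we may therefore assume that $W$ has the form (S7). For each $j$ we include one more term, on the branch through $Q$, with $\ell_s\cdot z=o_j$ and a very small $c_s$.

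Each coordinate $z_i$ is represented by a pair of nodes at $X_-$ or at $Q$, with mutual weight $\omega=q/|b|$. Since $q/|b|<p/|a|$, (S4) shows that the pair has a simple zero eigenvalue and three stable eigenvalues. Call one member the *port*. The transfer function from an extra input at the port to its output is

$$
-\frac12\sum_\pm\frac{as+b}{\Delta(s)\pm\omega(|a|s+|b|)}.
$$

Its residue at zero, $\varrho=-b/[2(p-\omega|a|)]$, is positive at $X_-$ and negative at $Q$. Choose the type of pair $i$ so that $\mu_i:=\varrho_iG_{ii}>0$. Let $\bar x_i$ be its resting output and $x_i$ the output of its port.

Each term $s$ in (S7) is represented by one further node, a *relay*. Relay $s$ receives the input

$$
\bar h_s-\sum_i\ell_{si}\,\frac{x_i-\bar x_i}{\delta},
$$

and port $i$ receives the extra input

$$
\frac{\delta\eta}{\mu_i}\Big(\ell_{0i}-\sum_sc_s\ell_{si}x_s\Big).
$$

All links are inhibitory. The graph is bipartite, with the ports on one side. The symmetry condition holds with mass $\mu_i$ for both members of pair $i$ and mass $\delta^2\eta c_s$ for relay $s$.

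Measure the deviations of the pairs from rest in units of $\delta$. As $\delta\to0$ at fixed $\eta$, the equations converge in $C^1$ on compact sets to the system in which the pairs are linearized. In that system let $z_i$ be the amplitude of the zero mode of pair $i$, normalized to have unit port output. By the definition of the residue,

$$
\dot z_i=\eta\,G_{ii}^{-1}\Big(\ell_{0i}-\sum_sc_s\ell_{si}x_s\Big).
$$

In the time $\eta t$, the other modes of the pairs and the relays are fast. At their equilibrium those modes vanish and $x_s=\phi_s(\bar h_s-\ell_s\cdot z)$. The fast Jacobian is block triangular and Hurwitz, and the reduced system is $G\,dz/d(\eta t)=\nabla W$.

Choose $\eta$ small enough for (B) and for $3\rho<\nu_0$ in the original time. Then choose $\delta$ small enough for (A) and for the pairs to stay in their neighborhoods. This realization is tame. By (S5), the $r$ added relays satisfy (ii).

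So far node $i$ has its own constant input $H_i$. We replace it by $h_P$ as follows.

- If $H_i<h_P$, attach a new node $s$ with constant input $h_P$, resting at $P$, and set $K_{is}=(h_P-H_i)/(2d)$.
- If $H_i>h_P$, attach one member $s$ of a new source pair, and set $K_{is}=(H_i-h_P)/|x_Q|$.

Give the new nodes a common mass $\mu$, so that $K_{si}=\mu_iK_{is}/\mu$. In the limit $\mu\to\infty$ they are autonomous, relax at a rate above $\nu_0$, and supply exactly the inputs $H_i$. By (C) and (A), a large finite $\mu$ works. Only pendant paths were added, so the graph remains bipartite.

**Step 4: equal weights.** *For some arbitrarily small values of $g>0$ there is a finite simple bipartite graph $\Gamma$ giving a tame realization, including (ii), with inputs*

$$
h_i=H_*-g\sum_{j\in\Gamma[i]}x_j,\qquad H_*=h_P+2gd. \tag{S8}
$$

*Here $\Gamma[i]$ consists of $i$ and its neighbors.*

The matrix $\theta_{ij}=K_{ij}/\mu_j$ is symmetric. By (A), we may make the masses rational while keeping $\theta$ fixed. Rescaling $\mu$ and $\theta$ inversely then gives integer masses and $\theta_{ij}\le1$.

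Take an odd prime $\varpi$ and put $g=\varpi^{-2}$. Replace node $i$ by the cluster $\{1,\dots,\mu_i\}\times\mathbb Z_\varpi^2$. Join a vertex of cluster $i$ to a vertex of cluster $j$ when the sum of their $\mathbb Z_\varpi^2$ coordinates lies in

$$
\Sigma_{ij}=\{(s,s^2+y):s\in\mathbb Z_\varpi,\ 1\le y\le\lfloor\varpi\theta_{ij}\rfloor\}.
$$

Every vertex of cluster $i$ has $\mu_j\varpi\lfloor\varpi\theta_{ij}\rfloor$ neighbors in cluster $j$. States that are constant on clusters thus form an invariant subspace. On it, (S8) converges to (S6) as $\varpi\to\infty$, and (A) applies.

A quadratic Gauss sum has modulus $\sqrt\varpi$, so every nontrivial character sum over $\Sigma_{ij}$ has modulus at most $\varpi^{3/2}$. On perturbations with zero sum in each cluster, the coupling matrix in (S8) therefore has norm $O(\varpi^{-1/2})$. By tameness, the uncoupled node Jacobians contract at rate at least $2\nu_0$. For large $\varpi$ these perturbations decay at a rate above $\nu_0$, and (C) applies.

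Fix such a $\varpi$. We take it large enough that a single node with input $H_*-gx$, which has the steady state $P$, also relaxes to $P$ at a rate above $\nu_0$.

**Step 5: a rotation-invariant block.** Add to $\Gamma$ a set of $2R$ isolated vertices, called *guards*, with $R$ on each side of the bipartition. Number all the vertices $j=1,\dots,n_0$, and let $\pi_j\in\{0,1\}$ be the side of $j$. Put

$$
t=4n_0^2,\qquad s_j=4(j+tj^2+t^2j^3)+\pi_j,\qquad L=4\max_js_j.
$$

The number $L$ is polynomially bounded in $R$. A sum $s_i+s_j+s_l$ modulo $L$ determines the first three power sums of $i,j,l$, by division by $4$ and expansion in base $t$. It therefore determines the multiset $\{i,j,l\}$. In particular, the differences $s_i-s_j$ with $i\ne j$ are distinct modulo $L$.

Let $D$ consist of all odd residues modulo $L$, except the differences $s_i-s_j$ of nonadjacent vertices. Let $B$ be the graph on $\mathbb Z_L$ joining residues whose difference lies in $D$. It is bipartite, and on $\{s_j\}$ it induces exactly $\Gamma$ and the isolated guards. Call the other residues *silent*.

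Every silent residue $z$ is adjacent in $B$ to at least $R-2$ guards. Indeed, if a guard $s_l$ of opposite parity is not adjacent to $z$, then $z=s_l+s_i-s_j$ for some $i,j$. Since $z$ is silent, $j\notin\{l,i\}$. Any second such representation gives $\{l,i,j'\}=\{l',i',j\}$. Hence $j'=j$ and $l'\in\{l,i\}$, so there are at most two such guards. It follows also that $R-2\le m=|D|\le L$.

Give the nodes of this block the inputs $h_i=H-g\sum_{j\in B[i]}x_j$, with $H$ constant. Put $c=gd/2$. Call a quantity *negligible* if it is bounded, along with its first derivatives, by a polynomial in $R$ times $e^{-cR}$.

*If $H-H_*$ is negligible, then for large $R$ the block realizes the target, including (ii), with $3\rho<\nu_0$.*

To see this, write the state of each silent node as $(U,V)=e^{-cR}Y$. Work in a neighborhood where the $Y$ and the states on $\Gamma$ are bounded, and where every guard is close enough to $P$ that $x>d$. A silent node has input at most $-gdR+O(1)$. Its sigmoids and their derivatives are therefore $O(e^{-2cR})$. Its effect on other nodes carries the factor $e^{-cR}$. Up to negligible terms, the block is thus the uncoupled product of

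- the system (S8) on $\Gamma$,
- guards with inputs $H_*-gx$, and
- the linear systems $\dot Y=-\operatorname{diag}(\kappa_u,\kappa_v)Y$.

Since the dimension grows with $R$, we apply (A) in the fixed Hilbert space $\mathbb R^{2|\Gamma|}\times\ell^2\times\ell^2$. The last two factors hold the deviations of countably many guards from $P$ and countably many variables $Y$. The uncoupled field on this space is smooth and independent of $R$. By (C), the manifold of Step 4, with all other coordinates zero, is attracting for it.

Extend each finite block to this space by letting the surplus coordinates follow their uncoupled equations. The extensions converge to the uncoupled field in $C^1$ on a fixed neighborhood, because the number of perturbed coordinates is polynomial in $R$. For large $R$, (A) gives a nearby attracting manifold. The surplus coordinates decay autonomously, so they vanish on this compact invariant set. It is therefore an attracting manifold of the finite block.

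**Step 6: the dense ring.** Let $N=nL$ and delete the separations $nD$. The graph of missing links consists of $n$ disjoint copies of $B$, one on each residue class modulo $n$. By Eq. (2), these blocks interact only through $H$.

Select $n_c$ *working* blocks and call the others the *reservoir*. Consider the invariant subspace on which all even nodes of the reservoir blocks share a state $(U_e,V_e)$, and all odd ones share a state $e^{-cR}Y_o$. If $x_e$ and $x_o$ are their outputs, their inputs are

$$
H-gx_e-gmx_o\qquad\text{and}\qquad H-gx_o-gmx_e.
$$

Let $\Sigma$ be the total output of the working blocks, and set $\eta=2/[g(n-n_c)L]$. The definition of $H$ becomes

$$
x_e+x_o=2d+\eta\,[H-g\Sigma+gd(n_cL-1-m)]. \tag{S9}
$$

Use (S9) to replace the coordinate $U_e$ by $H$. Then

$$
\eta\dot H=\dot x_e+\dot x_o+\eta g\dot\Sigma, \tag{S10}
$$

where the derivatives on the right are given by (S1). For fixed $R$ and $n_c$, this is a system of the form (B) in a fixed dimension, with the single fast variable $H$.

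At $\eta=0$, the equations for $(H,V_e,Y_o)$ involve neither the working blocks nor $n_c$. Because $m\ge R-2$, the odd nodes are silenced as in Step 5. Up to negligible terms, $Y_o$ decays linearly and the even nodes obey (S1) with input $H-2gd$, subject to $x_e=2d$ and $\dot x_e=0$.

This limiting system has the equilibrium $H=H_*$, $(U_e,V_e)=P$, $Y_o=0$. There $\partial\dot x_e/\partial H=\alpha-\beta=-a<0$, so the fast variable is stable. A constrained perturbation $\delta U_e=\delta V_e=\xi$ satisfies

$$
\dot\xi=(4\alpha-\gamma_u)\xi+\alpha\,\delta H=(12\beta-\gamma_v)\xi+\beta\,\delta H.
$$

Eliminating $\delta H$ gives $\dot\xi=-(b/a)\xi$. By the implicit function theorem, for large $R$ the exact reduced reservoir has a sink with decay rate above $\nu_0$. At this sink $H$ takes a value $H_R$ with $H_R-H_*$ negligible.

With the reservoir at its sink, the working blocks are uncoupled copies of the block of Step 5, with $H=H_R$. The product of their attracting manifolds is attracting, with the same rates. By (C), it remains attracting when the reservoir variables are included. By (B), it persists within the invariant subspace for all large $n$, and its field converges in $C^1$ to the product field.

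Finally, consider perturbations transverse to the subspace. They are supported on the reservoir and have zero sum over its even nodes and over its odd nodes. They leave $H$ unchanged, so in each block they obey the linearized equations with $H(t)$ prescribed.

At the sink, and in the variables $Y$, these equations differ negligibly from those of uncoupled guards and silent nodes. For large $R$ they contract at a rate above $\nu_0$, uniformly in the number of blocks. The same holds along the perturbed manifold for large $n$, since its reservoir coordinates tend to the sink. Fact (C) now gives an attracting manifold in the full phase space.

None of the conditions on $R$ depends on $n$ or $n_c$. We fix $R$, and with it $L$ and $D$, and then take $n$ large. The case $n_c=1$ gives (i) and (ii), and general $n_c$ gives the last assertion. ∎

---

[1] A. Pikovsky, M. Rosenblum and J. Kurths, *Synchronization* (Cambridge University Press, 2003).

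[2] G. Deco, V. K. Jirsa, P. A. Robinson, M. Breakspear and K. Friston, PLoS Comput. Biol. **4**, e1000092 (2008).

[3] H. R. Wilson and J. D. Cowan, Biophys. J. **12**, 1 (1972).

[4] R. Singh, S. N. Menon and S. Sinha, arXiv:1305.7093; Sci. Rep. **6**, 22074 (2016).

[5] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[6] S. Coombes, Y.-M. Lai, M. Sayli and R. Thul, arXiv:1801.08366; W. Nicola and S. A. Campbell, arXiv:2007.00079.

[7] G. Orosz, J. Moehlis and P. Ashwin, Prog. Theor. Phys. **122**, 611 (2009).

[8] E. Nijholt, T. Pereira, F. C. Queiroz and D. Turaev, Commun. Math. Phys. **401**, 2715 (2023).

[9] K. Funahashi and Y. Nakamura, Neural Networks **6**, 801 (1993).

[10] S. A. Vakulenko, Adv. Differential Equations **5**, 1139 (2000); S. Vakulenko and O. Radulescu, arXiv:1110.4724. The method of realizing vector fields on invariant manifolds goes back to P. Poláčik, J. Differential Equations **89**, 244 (1991).

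[11] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[12] C. van Vreeswijk and H. Sompolinsky, Science **274**, 1724 (1996); C. Quiñinao and J. Touboul, arXiv:2501.11769.

[13] M. A. Cohen and S. Grossberg, IEEE Trans. Syst. Man Cybern. **13**, 815 (1983); J. J. Hopfield, Proc. Natl. Acad. Sci. USA **81**, 3088 (1984).

[14] R. K. Brayton and J. K. Moser, Quart. Appl. Math. **22**, 1 (1964).

[15] T. Tao, Dyn. Partial Differ. Equ. **14**, 219 (2017).

[16] K. P. O'Keeffe, arXiv:2610.21271, which builds on a construction of E. Canale.

[17] L. Babai and V. T. Sós, European J. Combin. **6**, 101 (1985).

[18] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds* (Springer, 1977).

[19] P. W. Bates, K. Lu and C. Zeng, Mem. Amer. Math. Soc. **135**, no. 645 (1998).

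[20] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[21] A. J. Wilkie, J. Amer. Math. Soc. **9**, 1051 (1996); L. van den Dries, *Tame Topology and O-minimal Structures* (Cambridge University Press, 1998).

[22] O. Taussky and H. Zassenhaus, Pacific J. Math. **9**, 893 (1959).

[23] J. E. Dennis and J. J. Moré, SIAM Rev. **19**, 46 (1977).

[24] C. J. S. Clarke, Proc. R. Soc. Lond. A **314**, 417 (1970).
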